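# Dynamic black-hole entropy in effective field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the agreement between Clausius and Noether-charge entropy from spherical black holes in Einstein gravity to black holes without symmetry in a general effective field theory of a metric and a scalar. Every future outer trapping horizon is accompanied by a nearby horizon on which Wall's form of the Noether-charge entropy has vanishing outgoing variation. Along that horizon, this entropy obeys a Clausius relation and a second law, to all retained orders in the derivative expansion. The black hole may be far from equilibrium, and nothing is assumed about its future.

---

A stationary black hole has a well-defined entropy in any covariant theory of gravity. This rests on two results: (i) it radiates at temperature $\kappa/2\pi$, where $\kappa$ is the surface gravity [1]; and (ii) its perturbations obey a first law in which this temperature multiplies the variation of a Noether charge [2]. A dynamic black hole has no Killing vector with which to define either quantity. Hayward, Mukohyama & Ashworth [3] overcame this for Einstein gravity in spherical symmetry, using the Kodama vector [4] on a trapping horizon [5]. They found that energy supply divided by temperature is the differential of a quarter of the area, as Clausius required of an entropy, and that the Noether charge gives the same value. They suggested combining the two methods beyond Einstein gravity.

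Two questions arise. (i) Does a Clausius relation hold on a locally defined horizon with neither symmetry nor the Einstein equation? (ii) Does the resulting entropy increase? For Einstein gravity, balance laws without symmetry are known [6] and have recently been developed into a thermodynamics far from equilibrium [7]. Beyond Einstein gravity, such laws are known for special theories with symmetry [8] and for theories conformal to Einstein gravity [9].

Results for general theories concern null horizons. Wall [10] constructed an entropy obeying the second law to first order about a stationary black hole. Hollands, Kovács & Reall [11] reached second order in effective field theory. Davies & Reall [12] obtained a non-perturbative law on smooth event horizons which settle to equilibrium. The entropy of Hollands, Wald & Zhang [13] obeys a local first law at first order, and Kong, Tian & Zhang [14] have extended it to second order. Furugori et al. [15] showed that, at first order, it equals Wall's entropy on a generalized apparent horizon. To our knowledge, no second law was known for such a horizon far from equilibrium in a general theory.

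In this article we answer both questions affirmatively, in any dimension $d\ge4$ and to the accuracy of the effective theory itself. We adopt the generalized horizon of Ref. [15] non-perturbatively. The adjoint of its stability operator defines a Kodama vector and yields the Clausius relation. The corrected energy flux is not pointwise positive, but an interpolation inequality shows that the Einstein flux dominates the corrections.

The theory has Lagrangian $\mathsf L$ given by

$$16\pi \mathsf L=R-8\pi(\nabla\phi)^2-U(\phi)+\lambda^2\mathsf L_4+\dots+\lambda^{N-2}\mathsf L_N, \tag{1}$$

where $N$ is any even integer greater than 2. Each $\mathsf L_p$ is a scalar with $p$ derivatives, polynomial in the curvature, $\nabla\phi$ and their covariant derivatives, with coefficients smooth in $\phi$. Parity symmetry is assumed if $d$ is odd. We suppress an overall factor $1/G\hbar$ in entropies and measure the cutoff length $\lambda$ in units of the scale on which the fields vary.

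The validity of the effective theory is expressed as in Ref. [11]. We consider a family of fields labelled by small $\lambda$, on a fixed neighbourhood of a compact horizon segment, with $g$, $g^{-1}$ and $\phi$ of order $O(1)$. Here $O(\lambda^p)$ means that a quantity and each of its derivatives are bounded by constants times $\lambda^p$. The metric equation is

$$E_{ab}\equiv G_{ab}-8\pi T_{ab}+\lambda^2(\cdots)=O(\lambda^N), \tag{2}$$

and the scalar equation holds to the same accuracy. The fields need not be power series in $\lambda$, nor close to stationary ones. Constants $c$ below are independent of $\lambda$.

Let $\Sigma$ be a closed spacelike surface of codimension two. Its future null normals are $\ell$ (outgoing) and $n$ (ingoing), with $\ell\cdot n=-1$ and expansions $\theta$ and $\bar\theta$. In Gaussian null coordinates,

$$g=2dv\left(du-\tfrac12u^2\alpha\,dv-u\beta_Adx^A\right)+\gamma_{AB}dx^Adx^B, \tag{3}$$

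with $\Sigma$ at $u=v=0$, $\ell=\partial_v$ and $n=-\partial_u$. The basic variables are $\partial_v^k\partial_u^j(\alpha,\beta,\gamma,\phi)$ and their $x$-derivatives at $u=0$, and these have boost weight $k-j$. A *local* quantity is a polynomial in them, with coefficients smooth in $\gamma$ and $\phi$. We call variables of positive weight *radiative* and denote the ideal which they generate by $I$. It contains every local quantity of positive weight. Of particular importance are

$$X_k=\partial_v^kX,\qquad X=(K_{AB},\sqrt{8\pi}\,\partial_v\phi),\qquad K_{AB}=\tfrac12\partial_v\gamma_{AB}. \tag{4}$$

Under a rescaling $\ell\to a(x)\ell$, one has $X_k\to a^{k+1}X_k$.

We use the following published result [10,11]. There are local quantities $s=1+O(\lambda^2)$ and $J^A=O(\lambda^2)$, of weights 0 and 1 and polynomial in $\lambda$, such that

$$\partial_v\left[\gamma^{-1/2}\partial_v(\gamma^{1/2}s)+D_AJ^A\right]+E_{vv}\in I^2. \tag{5}$$

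This holds off shell on any null hypersurface, with $D$ the derivative operator of $\gamma$. Moreover, $s$ can be chosen so that $S=\frac14\oint s$ is independent of the scaling of $\ell$ (Ref. [11], Sec. 3.3). Then $S$ is a functional of the surface alone, and on a bifurcate Killing horizon it is Wald's Noether-charge entropy. Any such choice of $s$ will do.

The entropic expansions $\Theta=\theta+O(\lambda^2)$ and $\bar\Theta=\bar\theta+O(\lambda^2)$ are defined by normal variations of the surface:

$$\delta_{a\ell+bn}S=\tfrac14\oint(a\Theta+b\bar\Theta). \tag{6}$$

They scale like $\theta$ and $\bar\theta$. We define the flux density $F=-\partial_v\Theta-E_{vv}$ and claim that

$$F=|X|^2+\lambda^2F',\qquad F'\in I^2. \tag{7}$$

The leading term is the Raychaudhuri equation, so it remains to show that $F\in I^2$.

Call off-shell fields *quiet* if all radiative variables vanish along $u=0$ for all $v$. Taking the coefficient of $u^j$ to be a polynomial of degree $j$ in $v$, quiet fields realize arbitrary values of the other variables at a point. Since $F\in I$, it therefore suffices to show that its linearization vanishes about quiet fields, for perturbations of compact support preserving the form (3).

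Quietness does not depend on the cut on which the coordinates are based. Indeed, under the boosts $(v,u)\to(\mu v,u/\mu)$ with $\mu\to\infty$, the jets of quiet fields stay bounded, while a cut $v=f(x)$ becomes $v=f/\mu$. The variables based on that cut therefore stay bounded. Those of weight $w$ are multiplied by $\mu^w$, so the radiative ones vanish.

Now linearize (5) in coordinates based on the cut $v=f$ and integrate over cuts. The second $v$-derivative of $\delta S$ is $-\frac14\oint\delta E_{vv}$, and $\delta S$ vanishes at large $v$. Hence

$$\delta S[f]=-\tfrac14\oint\int_f^\infty(v-f)\,\delta E_{vv}\,dv, \tag{8}$$

where the background area form is independent of $v$. Varying $f$ gives $\delta\Theta=\int_f^\infty\delta E_{vv}\,dv$. Thus $\delta F=0$, which proves (7).

On shell, the radiative variables reduce to the $X_k$. This reduction is due to Ref. [11] (see also Ref. [16]), and we recall the argument. Assign degree 1 to $\partial_u$, $\partial_v$ and $\beta$, degree 2 to $\alpha$, and degree 0 to $\partial_A$, $\gamma$ and $\phi$. Then

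$$\begin{aligned}
R_{AB}&\simeq-\partial_u\partial_v\gamma_{AB}, &\qquad \Box\phi&\simeq2\partial_u\partial_v\phi,\\
R_{vA}&\simeq\tfrac12\partial_u\partial_v(u\beta_A), & R_{vu}&\simeq-\tfrac12\partial_u^2(u^2\alpha)-\tfrac12\gamma^{AB}\partial_u\partial_v\gamma_{AB}.
\end{aligned} \tag{9}$$

Here $\simeq$ means that, after applying any $\partial_v^k\partial_u^j$ and setting $u=0$, the two sides differ by a polynomial in variables of lower degree.

By induction on the degree, each radiative variable is a sum of terms containing either some $D^jX_k$ or a positive-weight derivative of the two-derivative field equations. The latter is $\lambda^2$ times an element of $I$, plus $O(\lambda^N)$. Repeating the substitution $N/2$ times, we find an integer $m\ge1$, depending only on the theory and $N$, such that

$$|F'|\le c\sum_{j,k\le m}|D^jX_k|^2+c\lambda^N. \tag{10}$$

Next consider a hypersurface $H$ foliated by closed spacelike surfaces $\Sigma_t$, $0\le t\le T$, with normal evolution vector

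$$\partial_t=\ell-Cn. \tag{11}$$

This says that $t$ is an advanced time and fixes the scaling of $\ell$. The function $C$ may have either sign, so $H$ may have any causal character. The embedding, $\ell$, $n$, $C$ and $\gamma^{-1}$ are assumed to be $O(1)$.

Let $\delta_{fn}$ denote variation along $fn$, with the null normals parallel-transported in the normal bundle. The stability operator $Lf=-\delta_{fn}\theta$ is $-D^2$ plus terms of lower order [17]. Following Ref. [5], we call $H$ *future outer* if there are a constant $c_0>0$ and a function $h=O(1)$ with

$$\bar\theta\le-c_0,\qquad h\ge c_0,\qquad Lh\ge c_0. \tag{12}$$

Such an $H$ is a *trapping horizon* if $\theta=0$, and an *entropic horizon* if $\Theta=O(\lambda^N)$. We show below that each trapping horizon has an entropic horizon beside it.

By (12), $L$ and its adjoint $L^*$ are invertible, and their inverses preserve strict positivity [17]. Their coefficients range over a precompact set, on whose closure (12) still holds. The inverses are therefore bounded on each Sobolev space, uniformly in $t$ and $\lambda$, and

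$$\psi=-(L^*)^{-1}\bar\theta$$

is $O(1)$ and bounded below by a positive constant.

We can now derive the Clausius relation on an entropic horizon. A local quantity which scales as $Z\to a^wZ$ evolves along $H$ by

$$\frac{dZ}{dt}=\partial_vZ+w\nu Z-\delta_{Cn}Z, \tag{13}$$

where $\nu=-n\cdot\nabla_t\ell=O(1)$. The last term is a linear differential operator on the leaf, with $O(1)$ coefficients, acting on $C$. Put $\mathcal Lf=-\delta_{fn}\Theta$, so that $\mathcal L=L+\lambda^2L'$ for some such operator $L'$. Taking $Z=\Theta$ in (13) and using (2),

$$\mathcal LC=F+O(\lambda^N). \tag{14}$$

Define

$$\Psi=-\sum_{j<N/2}\left[-\lambda^2(L^*)^{-1}L'^*\right]^j(L^*)^{-1}\bar\Theta. \tag{15}$$

Then $\Psi=\psi+O(\lambda^2)$ is positive and $\mathcal L^*\Psi=-\bar\Theta+O(\lambda^N)$. By (6) and (11), up to $O(\lambda^N)$,

$$4\frac{dS}{dt}=-\oint C\bar\Theta=\oint C\,\mathcal L^*\Psi=\oint\Psi\,\mathcal LC=\oint\Psi F.$$

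For any constant $\kappa>0$, regard $k=\kappa\Psi\ell$ as a Kodama vector with surface gravity $\kappa$. As for a Killing vector, only the ratio $k/\kappa$ is independent of normalization. This gives the first result.

*On any future outer entropic horizon,*

$$\frac{dS}{dt}=\frac{2\pi}{\kappa}\,q+O(\lambda^N),\qquad q=\frac{\kappa}{8\pi}\oint\Psi F. \tag{16}$$

The energy supply $q$ is the flux of Kodama energy carried by the scalar and gravitational radiation. Divided by the temperature $\kappa/2\pi$, it is the derivative of a local functional of the leaf.

To check the interpretation, take four-dimensional Einstein gravity in spherical symmetry, with areal radius $r$. Then $\bar\theta=2n(r)/r$ and $L^*1=r^{-2}-G(\ell,n)=2\kappa/r$, where $\kappa$ is the dynamic surface gravity of Ref. [3]. Hence $k=-n(r)\ell$ is the Kodama vector and $q=4\pi r^2\,T(k,\ell)$. Equation (16) then reduces to the Clausius relation of Ref. [3].

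The second law does not follow at once, since $F'$ has no sign and contains derivatives of $X$. Near equilibrium these could outweigh $|X|^2$. To control them, let $\|\cdot\|$ be the $L^2$ norm, either on a leaf or on a slab $t_1\le t\le t_2$ whose duration is at least some fixed $\tau>0$. In both cases the standard interpolation inequality [18] reads

$$\|f\|_{H^j}\le c\left(\rho^{-j}\|f\|+\rho^{J-j}\|f\|_{H^J}\right),\qquad 0<\rho\le1,\quad 0<j<J.$$

Write $A\preceq B$ if, for every $\epsilon>0$, there is a constant $c$ with $A\le c\lambda^{-\epsilon}(B+\lambda^N)$. Taking $\rho=\lambda^{\epsilon/j}$ and $J$ large gives

$$\|f\|_{H^j}\preceq\|f\|\qquad\text{for every }f=O(1). \tag{17}$$

On a slab this includes $t$-derivatives. Note also that $A\preceq B+\lambda^2A$ implies $A\preceq B$ for small $\lambda$.

Define

$$P=\tfrac14\oint\psi|X|^2\ge0,\qquad Y=\sum_{k\le m}\|X_k\|.$$

Equations (7), (10), (16) and (17) give, on each leaf,

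$$\left|\frac{dS}{dt}-P\right|\le c\lambda^{2-\epsilon}Y^2+c\lambda^N. \tag{18}$$

Since $X$ is bounded, (7), (10) and (17) also give $\|F\|\preceq\|X\|+\lambda^2Y$. Writing (14) as $LC=F-\lambda^2L'C+O(\lambda^N)$ and inverting $L$ gives $\|C\|\preceq\|F\|+\lambda^2\|C\|$. Therefore

$$\|C\|\preceq\|X\|+\lambda^2Y \tag{19}$$

on leaves and on slabs.

Now work on a slab. By (13),

$$X_{k+1}=\frac{dX_k}{dt}-(k+1)\nu X_k+\delta_{Cn}X_k,$$

which expresses a derivative leaving the horizon through derivatives along it. By (17), $\|X_{k+1}\|\preceq\|X_k\|+\|C\|$. Induction and (19) give $Y\preceq\|X\|+\lambda^2Y$, and so $Y\preceq\|X\|$. Since $\psi$ is bounded below, $\|X\|^2\le c\int P\,dt$. Integrating (18) yields the second result.

*For any $\tau>0$ and $\epsilon>0$, and any two leaves of a future outer entropic horizon with $t_2-t_1\ge\tau$,*

$$\left|S(t_2)-S(t_1)-\int_{t_1}^{t_2}P\,dt\right|\le c\lambda^{2-\epsilon}\int_{t_1}^{t_2}P\,dt+c\lambda^N. \tag{20}$$

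*In particular, $S(t_2)\ge S(t_1)-c\lambda^N$ for small $\lambda$.*

Thus the entropy strictly increases unless the integrated flux is itself as small as the terms omitted from the theory. The constant depends on the theory, $\epsilon$, $\tau$ and the assumed bounds.

The restriction to finite time intervals can be removed by adding a small local term to $S$. This serves the same purpose as the completion of squares in Refs. [11,12], but its form is borrowed from the theory of hypocoercivity [19]. Put $b=-\bar\theta$ and $\hat X_k=b^{k+1}X_k$, which is independent of the scaling of $\ell$. Define

$$B=\sum_{k=1}^{M}w_k\oint\hat X_k\cdot\hat X_{k-1},\qquad w_k=4^{k^2}\lambda\,\eta^k,\qquad \eta=\lambda^{1/2m},\qquad M=2mN. \tag{21}$$

This is a covariant functional of the leaf. It is $O(\lambda)$ and vanishes quadratically in equilibrium.

Work now on a single leaf, and let $y_k^2=\oint b^{-1}|\hat X_k|^2$, so that $y_k$ is comparable to $\|X_k\|$. By (13), (17) and (19),

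$$\left\|\frac{d\hat X_k}{dt}-b^{-1}\hat X_{k+1}\right\|\preceq y_k+y_0+\lambda^2Y.$$

The Cauchy–Schwarz inequality then gives

$$\frac{d}{dt}\oint\hat X_k\cdot\hat X_{k-1}\ge y_k^2-y_{k+1}y_{k-1}-e_k,$$

where

$$e_k\preceq y_ky_{k-1}+(y_k+y_{k-1})(y_0+\lambda^2Y).$$

Let $z_k^2=w_ky_k^2$ and $W=\sum_{k=0}^Mz_k^2$. Since $w_k=\frac14\sqrt{w_{k+1}w_{k-1}}$,

$$\sum_{k=1}^Mw_k(y_k^2-y_{k+1}y_{k-1})\ge\tfrac34W-z_0^2-\tfrac14z_{M+1}^2.$$

The last term is $O(\lambda^N)$, because $\eta^M=\lambda^N$. For the errors, use $w_k\le c\eta w_{k-1}$ and $Y^2\le cW/w_m\le c\lambda^{-3/2}W$. These show that $\sum w_ke_k$ and the right side of (18) are together at most $c\lambda^{-\epsilon}\eta^{1/2}W+c\lambda^N$. Taking $\epsilon<1/4m$, this is at most $\frac14W+c\lambda^N$ for small $\lambda$. Finally, $z_0^2=\lambda y_0^2\le c\lambda P$. Adding the estimates gives the third result.

*On every leaf of a future outer entropic horizon,*

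$$\frac{d}{dt}(S+B)\ge(1-c\lambda)P-c\lambda^N. \tag{22}$$

Unlike $S$, the term $B$ is not canonical, since it depends on the unit of length. Equation (20) shows that it is needed only over short times.

It remains to construct entropic horizons and to compare with the Noether-charge method. Start from a future outer trapping horizon and displace each leaf along its ingoing null geodesics by $-fn$. Let $\Theta[f]$ be the entropic expansion of the displaced leaf, so that $\Theta[0]=O(\lambda^2)$. If $f=O(\lambda^2)$ and $f'=O(\lambda^p)$ with $p\ge2$, Taylor's theorem gives

$$\Theta[f+f']-\Theta[f]=Lf'+O(\lambda^{p+2}), \tag{23}$$

where $L$ refers to the original leaf. The iteration $f_0=0$, $f_{j+1}=f_j-L^{-1}\Theta[f_j]$ therefore has $\Theta[f_j]=O(\lambda^{2j+2})$. After finitely many steps $\Theta=O(\lambda^N)$. Conditions (11) and (12) survive an $O(\lambda^2)$ displacement, after rescaling $\ell$ and reducing $c_0$. Applying (23) repeatedly to the difference of two solutions shows that this difference is $O(\lambda^N)$. Hence we have the fourth result.

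*Every future outer trapping horizon can be displaced by $O(\lambda^2)$ along its ingoing null geodesics to a future outer entropic horizon, uniquely up to $O(\lambda^N)$.*

Each leaf $\Sigma$ of the trapping horizon thereby acquires a Clausius entropy, namely $S$ of the displaced leaf. Since $Lf=-\Theta+O(\lambda^4)$ and $L^*\psi=-\bar\theta$, equation (6) gives

$$S_{\rm Clausius}[\Sigma]=S[\Sigma]-\tfrac14\oint\psi\Theta+O(\lambda^4)=(1-\delta_\xi)S[\Sigma]+O(\lambda^4), \tag{24}$$

where $\xi=\psi\ell$ is, to leading order, the Kodama vector of unit surface gravity. For first-order perturbations of a stationary black hole, the improved Noether charge of Ref. [13] is $(1-v\partial_v)S$, where $v\partial_v$ is the Killing vector of unit surface gravity. Equation (24) has the same form with the Killing vector replaced by the Kodama vector, which is the substitution proposed in Ref. [3]. On a stationary horizon the two vectors agree, by the relation between surface gravity and stability studied in Ref. [20]. For Einstein gravity $\Theta=\theta=0$, and a quarter of the area is recovered.

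As an example, take $d=4$ and let $\mathsf L_4$ be $\chi(\phi)$ times the Gauss–Bonnet invariant. With $\mathcal R$ the Ricci scalar of the leaf, $S=\frac14\oint(1+2\lambda^2\chi\mathcal R)$, and (6) gives

$$\Theta=\theta+2\lambda^2\left[\mathcal R\,\partial_v\chi+2K^{AB}\left(D_AD_B\chi-\gamma_{AB}D^2\chi\right)\right]. \tag{25}$$

The term subtracted in (24) is thus linear in the radiation, whereas the flux is quadratic. It cannot be treated as one of the errors in (20), which is why the horizon must be displaced.

To conclude, the Clausius and Noether-charge definitions select the same entropy for dynamic black holes in every theory of the form (1), without symmetry and far from equilibrium. It is Wall's local entropy, evaluated on a horizon which can be located without knowing the future. It obeys the Clausius relation (16) and the second law (20), and with a small local addition it obeys the instantaneous law (22). The remainders are of the same order as the terms omitted from the field equations.

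The argument applies to smooth segments which are uniformly future outer and on which the effective theory is valid. It does not cover horizon jumps in mergers or extremal limits. Suryaatmadja & Mann [21] have found an obstruction to an exact local second law on arbitrary horizon cuts in five-dimensional Gauss–Bonnet gravity. This is consistent with our results, which assume bounded derivatives of the leaves and retain the $O(\lambda^N)$ remainder.
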